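# Parametrized braid groups in all types: a resolution of the Loday–Stein conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday and Stein conjectured that their parametrized braid group of a root system $\Phi$ over a commutative ring $A$ is the semidirect product of the Steinberg group $St(\Phi,A)$ with the braid group. We compute their group over unital rings. The conjecture holds in type $B_n$, with the natural ordering of the simple roots. It fails in types $C_n$ ($n\ge3$), $D_n$ ($n\ge 4$), $E_6$, $E_7$, $E_8$ and $F_4$ unless $2A=0$. After correcting the signs in the relations, we prove the conjectured isomorphism in every finite type, over every commutative ring. Over unital rings we prove it in every 2-spherical Kac–Moody type. Both results follow from a theorem about arbitrary systems of root groups.

## 1. Introduction

Rings are commutative unless stated otherwise, and need not have a unit. We write $A^2$ for the additive span of all products in $A$, and $[g,h]=ghg^{-1}h^{-1}$.

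### 1.1 Previous results

Let $\Phi$ be a finite root system with simple roots $\alpha_i$ and Weyl group $W$. Let $B$ be its braid group, with generators $\sigma_i$. Orient the edges of the Dynkin diagram, a double edge going from the short root to the long root. Our arrow $i\to j$ is the ordering $\alpha_i<\alpha_j$ of Loday and Stein [LS]. Their *parametrized braid group* $L(\Phi,A)$ has generators $y_i(a)$, $a\in A$, and relations

$$
\begin{aligned}
&(A1)&& y_i(a)y_i(0)y_i(b)=y_i(0)y_i(0)y_i(a+b),\\
&(A1{\times}A1)&& y_i(a)y_j(b)=y_j(b)y_i(a),\\
&(A2)&& y_i(a)y_j(b)y_i(c)=y_j(c)\,y_i(b+ac)\,y_j(a),\\
&(B2)&& y_i(a)y_j(b)y_i(c)y_j(d)=y_j(-d)\,y_i(c-ad)\,y_j(-b-2ac+a^2d)\,y_i(a).
\end{aligned}
$$

The last three are imposed for unjoined $i\neq j$, for single edges $i\to j$, and for double edges $i\to j$, respectively. No relation is printed for $G_2$.

Loday and Stein conjectured [LS, Introduction and §1.4] that $y_i(a)\mapsto x_{\alpha_i}(a)\sigma_i$ defines an isomorphism
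$$L(\Phi,A)\cong St(\Phi,A)\rtimes B$$
for every $\Phi$, with $B$ acting through $W$. To my knowledge, the best earlier results are the following.

* Kassel and Reutenauer [KR] proved the analogue for $St_n(A)\rtimes\mathcal S_n$.
* Loday and Stein proved the conjecture for linearly oriented $A_n$, over any associative ring.
* They also proved a version for $D_n$. There the Steinberg group is defined with all structure constants equal to $+1$ [LS, §3.2]. Applying that commutator relation to both $(\alpha,\beta)$ and $(\beta,\alpha)$ gives $x_{\alpha+\beta}(2ab)=1$. So for unital $A$ their group is $St(D_n,A/2A)$. The other types were deferred to a sequel, which seems not to have appeared.
* Allcock [Al] gave presentations, indexed by the Dynkin diagram, of the pre-Steinberg group $\mathfrak{PSt}_C(A)$ of any generalized Cartan matrix $C$ over a unital ring. He also presented the semidirect product of Tits' version of this group with a certain extension $\widehat W$ of $W$. The group $\widehat W$ is the quotient of $B$ by relations $\sigma_i^2\sigma_j\sigma_i^{-2}=\sigma_j^{\pm1}$. These do not hold in a parametrized braid group, where one must control the whole pure braid group.

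### 1.2 New results

Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix that is *2-spherical*, meaning $c_{ij}c_{ji}\le3$ for $i\ne j$. Let $W$ and $B$ be its Weyl and braid groups. Define $\mathcal B(C,A)$ by generators $y_i(a)$, relations $(A1)$ and $(A1{\times}A1)$, and the following relations for single, double and triple edges, where $\alpha_i$ is short in the last two:

$$
\begin{aligned}
(A2')\quad& y_i(a)y_j(b)y_i(c)=y_j(c)\,y_i(ac-b)\,y_j(a),\\
(B2')\quad& y_i(a)y_j(b)y_i(c)y_j(d)=y_j(d)\,y_i(ad-c)\,y_j(a^2d-2ac+b)\,y_i(a),\\
(G2')\quad& y_i(a)y_j(b)y_i(c)y_j(d)y_i(e)y_j(f)=y_j(f)y_i(e')y_j(d')y_i(c')y_j(b')y_i(a).
\end{aligned}
$$

Here
$$e'=af-e,\qquad c'=a^2f-2ae+c,\qquad b'=a^3f-3a^2e+3ac-b,$$
$$d'=d+bf-3ce+3ae^2-3a^2ef+a^3f^2 .$$
As an identity between matrices, $(A2')$ is familiar from the theory of braid varieties [CGGLSS].

Let $S(C,A)$ be the group generated by the real root groups, subject to the Chevalley relations of the $W$-conjugates of the rank two subdiagrams (see §4.1). In finite type this is the usual Steinberg group $St(\Phi,A)$. The group $B$ acts on it through Tits' lifts of the simple reflections.

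**Theorem A.** *The assignment $y_i(a)\mapsto x_{\alpha_i}(a)\sigma_i$ defines a surjection $\phi:\mathcal B(C,A)\to S(C,A)\rtimes B$.*

1. *If $W$ is finite, then $\phi$ is an isomorphism for every ring $A$.*
2. *If $A$ is unital, then $\phi$ is an isomorphism for every 2-spherical $C$. If moreover the diagram has no isolated vertex, then $S(C,A)=\mathfrak{PSt}_C(A)$ and*
$$\mathcal B(C,A)\cong \mathfrak{PSt}_C(A)\times B .$$
*Adding the relations $y_i(-1)^3=y_i(0)^4$ then gives a presentation of $\mathfrak{PSt}_C(A)$.*
3. *If $W$ is infinite and $A\ne A^2$, then $\phi$ is not injective. If $C$ is simply laced and $A=A^2$, then $\phi$ is an isomorphism.*

Thus $\phi$ is an isomorphism for all rings exactly when $W$ is finite. By [Al, Theorem 1.1], $\mathfrak{PSt}_C(A)$ is the full Kac–Moody Steinberg group if $C$ is simply laced, or 3-spherical, or irreducible affine of rank greater than 2. The same holds for every 2-spherical $C$ if $A$ has no quotient $\mathbb F_2$ or $\mathbb F_3$.

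The next theorem settles the conjecture as originally stated. In simply laced types all roots count as long.

**Theorem B.** *Let $\Phi\ne G_2$ be irreducible of rank at least 2, with any orientation of the single edges, and let $A$ be unital. Then $y_i(a)\mapsto x_{\alpha_i}(a)\sigma_i$ defines an isomorphism*
$$L(\Phi,A)\cong \bigl(St(\Phi,A)/N\bigr)\rtimes B,$$
*where $B$ acts through $W$ and $N$ is as follows.*

* *(i) If $\Phi$ is $A_n$ or $B_n$ and the diagram is a directed path, then $N=1$.*
* *(ii) If three long vertices form $\bullet\to\bullet\leftarrow\bullet$ or $\bullet\leftarrow\bullet\to\bullet$, then $N$ is the normal closure of all $x_\gamma(2a)$. Thus $St(\Phi,A)/N=St(\Phi,A/2A)$. This always happens for $D_n$ ($n\geq4$), $E_6$, $E_7$ and $E_8$.*
* *(iii) Otherwise $N$ is the normal closure of the $x_\gamma(2a)$ with $\gamma$ short. This happens for $C_n$ ($n\ge3$), for $F_4$, and for $B_n$ ($n\ge3$) with all single edges pointing towards the double edge.*

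In cases (ii) and (iii) we have $y_k(2)=y_k(0)$ for some $k$. So unless $2A=0$, the conjectured homomorphism does not exist, whichever action of $B$ is used. For example, $L(E_8,\mathbb R)$ is just the braid group. Proposition 5.1 shows that in type $D_n$ it suffices to change one relation to obtain the true Steinberg group, with $B$ still acting through $W$.

Both theorems rest on Theorem C in §3, which allows arbitrary root groups and non-crystallographic $W$. Its key step is Proposition 2.3. This replaces the case-by-case "Pure Braid Lemma" of [LS] by a short uniform argument. The general plan, which is to understand root stabilizers and then transport the simple root groups to all roots, is that of [LS] and [Al].

## 2. Braids that send a simple root to a simple root

Let $(W,(s_i)_{i\in I})$ be a Coxeter system with $I$ finite and all $m_{ij}<\infty$. Let $\Phi$ be the root system of its geometric representation, or the set of real roots of a generalized Cartan matrix with Weyl group $W$.

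Let $B$ be the braid (Artin) group, $b\mapsto\bar b$ the projection to $W$, and $P$ its kernel. Let $T_w\in B$ be the lift of any reduced word for $w$. The subscript $ij$ denotes the rank two objects $W_{ij}$, $B_{ij}$, $\Phi_{ij}$. For a word $g$ in the $\sigma_i$, let $g^*$ be the reversed word.

For an ordered pair $i\neq j$, put $m=m_{ij}$ and
$$(i_1,i_2,\dots)=(i,j,i,\dots),\qquad (j_1,j_2,\dots)=(j,i,j,\dots),$$
$$p_k=\sigma_{i_1}\cdots\sigma_{i_k},\qquad q_k=\sigma_{j_1}\cdots\sigma_{j_k}.$$
Then $p_m=q_m$ in $B$. The positive roots of $\Phi_{ij}$, in angular order, are
$$\beta_k=\bar p_{k-1}\alpha_{i_k}=\bar q_{m-k}\alpha_{j_{m+1-k}}\qquad(1\le k\le m).\tag{2.1}$$

Let $\mathcal R$ be the groupoid with object set $I$ whose arrows $i\to j$ are the elements $b\in B$ with $\bar b\alpha_i=\alpha_j$. The *elementary arrows* are the loops $\sigma_i^2:i\to i$ and, for all ordered pairs $(i,j)$, the arrows
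$$q_{m-k}^{-1}\,p_{k-1}:\ i_k\longrightarrow j_{m+1-k}\qquad(1\le k\le m).\tag{2.2}$$

The arrows (2.2) with $k=m$ are called *ribbons*. So a ribbon for $\{i,j\}$ is an alternating word $\rho$ of length $m-1$, and its source is the index in $\{i,j\}$ with which it does not end. The factorizations of ribbons as words are exactly the products $q_{m-k}^*\,p_{k-1}$. Hence:

> $(*)$ If a ribbon factors as a word $\rho=gh$, then $(g^*)^{-1}h$ is an elementary arrow with the same source and target as $\rho$.

The first lemma is a standard special case of Deodhar's factorization [De].

**Lemma 2.1.** *If $w\alpha_i=\alpha_j$, then $T_w:i\to j$ is a composite of ribbons whose concatenation is a reduced word for $w$.*

*Proof.* We use induction on $\ell(w)$. If $w\ne1$, choose $k$ with $w\alpha_k<0$; then $k\neq i$. Write $w=w'v$ with $v\in W_{ik}$ and $w'$ minimal in $wW_{ik}$. The lengths add, $v\ne1$, and the roots $w'\alpha_i$ and $w'\alpha_k$ are positive.

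Write $v\alpha_i=\lambda\alpha_i+\mu\alpha_k$, so that $\alpha_j=\lambda\,w'\alpha_i+\mu\,w'\alpha_k$. It follows that $\lambda,\mu\ge0$. Since $\alpha_j$ is simple, $\lambda\mu=0$. So $v\alpha_i$ is simple.

The elements of $W_{ik}$ that keep $\alpha_i$ positive are the alternating words of length less than $m_{ik}$ not ending in $s_i$. By (2.1), $v$ must have length $m_{ik}-1$, so $T_v$ is a ribbon with source $i$. Now apply the induction hypothesis to $w'$. ∎

For a positive word $g$, let $P(g)\le P$ be generated by the elements $hh^*$, where $h$ runs over the prefixes of $g$. Since
$$(h\sigma_k)(h\sigma_k)^*=(h\sigma_k^2h^{-1})\,hh^*,$$
it is also generated by the elements $h\sigma_k^2h^{-1}$, where $h\sigma_k$ runs over the nonempty prefixes. Therefore
$$P(gg')=\langle P(g),\ gP(g')g^{-1}\rangle.\tag{2.3}$$

The next proof uses the Reidemeister–Schreier generators and the dihedral identity that appear in the work of Digne and Gomi [Di, DG].

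**Lemma 2.2.** *If $W$ is finite and $g$ is any reduced word for the longest element $w_0$, then $P(g)=P$.*

*Proof.* Fix $i\ne j$ and put $\Delta=p_m=q_m$. Then $p_k^*q_{m-k}=q_{m-k}^*p_k=\Delta$, and $\Delta^2$ commutes with $\sigma_i$ and $\sigma_j$. So for $0\le k\le m$,
$$(p_kp_k^*)(q_{m-k}q_{m-k}^*)=p_k\Delta^2p_k^{-1}=\Delta^2=p_mp_m^*=q_mq_m^* .$$
Thus $P(p_m)=P(q_m)$. By (2.3), braid moves do not change $P(g)$. By Matsumoto's theorem, $P(g)$ is the same for all reduced words for $w_0$.

Every reduced word is a prefix of a reduced word for $w_0$. Hence $P(g)$ contains $T_w\sigma_k^2T_w^{-1}$ whenever $\ell(ws_k)>\ell(w)$. These are all the nontrivial Schreier generators $T_v\sigma_kT_{vs_k}^{-1}$ of $P$. ∎

**Proposition 2.3.** *If $W$ is finite, the elementary arrows generate $\mathcal R$. For any $W$, the groupoid $\mathcal R$ is generated by the ribbons and the loops $p:i\to i$ with $p\in P$.*

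*Proof.* Every arrow $b$ has the form $pT_{\bar b}$ with $p\in P$. So Lemma 2.1 gives the second assertion.

Let $W$ be finite. Let $\mathcal R_0$ be the subgroupoid generated by the elementary arrows, and let $K_i\le B$ be its group of loops at $i$. It remains to show that $P\subseteq K_i$.

Let $\rho=gh$ be a ribbon with target $k$. By $(*)$, the element $gg^*=\rho\cdot((g^*)^{-1}h)^{-1}$ lies in $K_k$. Thus
$$P(\rho)\subseteq K_k\quad\text{for every ribbon $\rho$ with target $k$.}\tag{2.4}$$

Put $w=s_iw_0$ and $\alpha_{i'}=-w_0\alpha_i$. Then $w\alpha_{i'}=\alpha_i$ and $ws_{i'}=w_0$. By Lemma 2.1, $T_w:i'\to i$ is a composite $\rho_1\cdots\rho_t$ of ribbons, and $\rho_1\cdots\rho_t\sigma_{i'}$ is a reduced word for $w_0$. By Lemma 2.2 and (2.3), $P$ is generated by $T_w\sigma_{i'}^2T_w^{-1}$ and the groups
$$(\rho_1\cdots\rho_{l-1})\,P(\rho_l)\,(\rho_1\cdots\rho_{l-1})^{-1}\qquad(1\le l\le t).$$
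The first element lies in $K_i$ because $\sigma_{i'}^2$ is elementary. The groups lie in $K_i$ by (2.4), because $\rho_1\cdots\rho_{l-1}$ is an arrow of $\mathcal R_0$ from the target of $\rho_l$ to $i$. ∎

## 3. The general theorem

A *fan* is a sequence $\Sigma=(\gamma_1,\dots,\gamma_m)=(w\beta_1,\dots,w\beta_m)$, where $w\in W$ and the $\beta_k$ are as in (2.1). It is *standard* if $w=1$. The reverse of a fan is a fan.

A *system of root groups* consists of the following data:

* groups $U_\gamma$ for $\gamma\in\Phi$;
* an action of $B$ on their disjoint union, in which $b$ maps $U_\gamma$ isomorphically onto $U_{\bar b\gamma}$;
* for each fan $\Sigma$, a group $U_\Sigma$ containing $U_{\gamma_1},\dots,U_{\gamma_m}$, the same group for $\Sigma$ and its reverse.

We require:

* **(S1)** The product map $U_{\gamma_1}\times\dots\times U_{\gamma_m}\to U_\Sigma$ is bijective.
* **(S2)** $[U_{\gamma_k},U_{\gamma_l}]\subseteq U_{\gamma_{k+1}}\cdots U_{\gamma_{l-1}}$ for $k<l$.
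* **(S3)** The action of each $b\in B$ extends to isomorphisms $U_\Sigma\to U_{\bar b\Sigma}$.

The *Steinberg group* $S$ of the system is the universal group with homomorphisms $x_\gamma:U_\gamma\to S$ that extend to every $U_\Sigma$. The group $B$ acts on $S$. Restricting to $\Phi_{ij}$ and $B_{ij}$ gives a rank two system, with Steinberg group $S_{ij}$.

The *parametrized braid group* $\mathcal B$ of the system has generators $y_i(u)$, $u\in U_{\alpha_i}$, and relations
$$y_i(u)\,y_i(1)\,y_i(v)=y_i(1)\,y_i(1)\,y_i\bigl((\sigma_i^{-2}\cdot u)\,v\bigr),\tag{R1}$$
$$y_{i_1}(u_1)\cdots y_{i_m}(u_m)=y_{j_1}(v_1)\cdots y_{j_m}(v_m).\tag{R2}$$
In (R2) the $u_k$ are arbitrary. The $v_k$ are determined by the equation
$$\prod_{k=1}^m(p_{k-1}\cdot u_k)=\prod_{k=1}^m(q_{k-1}\cdot v_k)\tag{3.1}$$
in the group of the standard fan. The pairs $(i,j)$ and $(j,i)$ give the same relations.

Relations (R1) and (R2) hold for the elements $x_{\alpha_i}(u)\sigma_i$ of $S\rtimes B$, as one sees by moving all the $\sigma$'s to the right. These elements generate $S\rtimes B$. So we have a surjection $\phi:\mathcal B\to S\rtimes B$.

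**Theorem C.** *The map $\phi$ is an isomorphism in each of the following cases.*

* *(a) $W$ is finite.*
* *(b) Each $S_{ij}$ is generated by the images of $U_{\pm\alpha_i}$ and $U_{\pm\alpha_j}$.*

For example, take groups of unitriangular matrices over an associative ring, with $B$ acting through permutation matrices. Then (a) is the type $A$ theorem of [LS].

**Lemma 3.1.** *Let $\Sigma$ be a fan and let $\theta_k:U_{\gamma_k}\to G$ be homomorphisms. The following are equivalent.*

1. *They extend to a homomorphism $U_\Sigma\to G$.*
2. *They respect the commutator relations given by (S2).*
3. *$\theta_1(u_1)\cdots\theta_m(u_m)=\theta_m(v_m)\cdots\theta_1(v_1)$ whenever $u_1\cdots u_m=v_m\cdots v_1$ with $u_k,v_k\in U_{\gamma_k}$.*

*Proof.* Clearly 1 implies 2 and 3. Conversely, put $V_k=U_{\gamma_k}\cdots U_{\gamma_m}$. By (S1) and (S2) this is a subgroup, and $V_k=V_{k+1}\rtimes U_{\gamma_k}$. Suppose an extension $\theta$ to $V_{k+1}$ exists. To extend it to $V_k$ we need
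$$\theta_k(u)\theta_l(u')\theta_k(u)^{-1}=\theta(uu'u^{-1})\qquad(u\in U_{\gamma_k},\ u'\in U_{\gamma_l},\ l>k).$$
Under 2, this follows from $uu'u^{-1}=[u,u']u'$. Under 3, write $uu'u^{-1}=v_m\cdots v_{k+1}$, which is possible because $V_{k+1}$ is closed under inversion. Then apply 3 to $uu'=v_m\cdots v_{k+1}u$. ∎

*Proof of Theorem C.* By (R2), the $y_i(1)$ satisfy the braid relations. The resulting map $B\to\mathcal B$ is split by $\phi$ followed by the projection to $B$. So we regard $B$ as a subgroup of $\mathcal B$. Put $\xi_i(u)=y_i(u)\sigma_i^{-1}$. Call an arrow $b:i\to j$ of $\mathcal R$ *good* if
$$b\,\xi_i(u)\,b^{-1}=\xi_j(b\cdot u)\quad\text{for all }u\in U_{\alpha_i}.$$
The good arrows form a subgroupoid.

*Step 1: elementary arrows are good.* Relation (R1) with $v=1$ says that $\sigma_i^{-2}:i\to i$ is good. Given this, (R1) says that $\xi_i$ is a homomorphism. Relation (R2) can be rewritten as
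$$\prod_{k=1}^m p_{k-1}\,\xi_{i_k}(u_k)\,p_{k-1}^{-1}=\prod_{k=1}^m q_{k-1}\,\xi_{j_k}(v_k)\,q_{k-1}^{-1}.\tag{3.2}$$
Suppose that only $u_k$ is nontrivial. By (2.1) and (3.1), only $v_{m+1-k}=q_{m-k}^{-1}p_{k-1}\cdot u_k$ is nontrivial. Then (3.2) says that the arrow (2.2) is good.

*Step 2: if all arrows are good, then $\phi$ is an isomorphism.* For $\gamma=\bar b\alpha_i$ define
$$\xi_\gamma(u)=b\,\xi_i(b^{-1}\cdot u)\,b^{-1}\qquad(u\in U_\gamma).$$
If also $\gamma=\bar c\alpha_j$, then $c^{-1}b:i\to j$ is good. So $\xi_\gamma$ is a well-defined homomorphism, and $b\,\xi_\gamma(u)b^{-1}=\xi_{\bar b\gamma}(b\cdot u)$ for all $b\in B$.

Now (3.2) is condition 3 of Lemma 3.1 for the standard fans. By equivariance and (S3), that condition holds for all fans. So the $\xi_\gamma$ and the inclusion of $B$ define a homomorphism $\psi:S\rtimes B\to\mathcal B$. The composite $\psi\phi$ fixes each $y_i(u)$, so $\phi$ is injective.

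Steps 1 and 2 and Proposition 2.3 prove case (a).

*Step 3: case (b).* We may assume $|I|\ge2$. Case (a) in rank two gives homomorphisms $\psi_{ij}:S_{ij}\to\mathcal B$ that are equivariant for $\sigma_i$ and $\sigma_j$. On $U_{\alpha_i}$ the map $\psi_{ij}$ is $\xi_i$. On $U_{-\alpha_i}$ it is
$$\xi_{-i}(u):=\sigma_i\,\xi_i(\sigma_i^{-1}\cdot u)\,\sigma_i^{-1},$$
which does not depend on $j$.

The preimage of $W_{ij}$ in $B$ contains $P$ and acts on $S_{ij}$. Let $D_{ij}$ be the subgroup of this preimage for which $\psi_{ij}$ is equivariant. It contains $\sigma_i$ and $\sigma_j$. Put
$$Q=\{p\in P:\ p\,\xi_{\pm i}(u)\,p^{-1}=\xi_{\pm i}(p\cdot u)\ \text{ for all }i,\ u\text{ and both signs}\}.$$
By hypothesis (b), $Q\subseteq D_{ij}$ for every pair.

Let $k\in I$ and $p\in Q$. Given $i$, choose a pair $\{i,j\}$ containing $k$. Then $\sigma_k^2$ and $\sigma_k^{\pm1}p\sigma_k^{\mp1}$ lie in $D_{ij}\cap P$, so they satisfy the condition defining $Q$ at the index $i$. As $i$ is arbitrary, they lie in $Q$.

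Thus $Q$ is normal in $B$ and contains every $\sigma_k^2$. So $Q=P$, and all loops $p\in P$ are good. By Step 1 and Proposition 2.3, all arrows are good, and Step 2 applies. ∎

## 4. Proof of Theorem A

### 4.1 The root groups

Let $\mathfrak g$ be the Kac–Moody algebra of $C$ over $\mathbb Q$. It has Chevalley generators $E_i,F_i$ and real roots $\Phi$, with $c_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Put
$$n_i=\exp(-\operatorname{ad}E_i)\exp(\operatorname{ad}F_i)\exp(-\operatorname{ad}E_i).$$
We use the following standard facts [Ti, §3], [Al, §5].

* The $n_i$ satisfy the braid relations.
* $n_iE_i=-F_i$, and $n_i^2$ acts on $\mathfrak g_\gamma$ by $(-1)^{\langle\gamma,\alpha_i^\vee\rangle}$.
* There are root vectors $E_\gamma$ with $E_{\alpha_i}=E_i$, $E_{-\alpha_i}=F_i$ and $n_iE_\gamma=\pm E_{s_i\gamma}$.

For a fan $\Sigma$, the $E_{\gamma_k}$ are, up to sign, the positive root vectors of a Chevalley basis of a rank two semisimple Lie algebra. By Chevalley's commutator formula [St, §3], the group law on the products $\prod_k\exp(a_kE_{\gamma_k})$ is given by integer polynomials without constant term. It therefore defines a group $U_\Sigma$ over any ring $A$, with root subgroups $U_\gamma=\{x_\gamma(a):a\in A\}$.

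An automorphism of $\mathfrak g$ that sends each $E_\gamma$ to $\pm E_{w\gamma}$ acts on these groups by $x_\gamma(a)\mapsto x_{w\gamma}(\pm a)$. Letting $\sigma_i$ act as $n_i$, we obtain a system of root groups. Its Steinberg group is, by definition, $S(C,A)$.

By Lemma 3.1, $S(C,A)$ is presented by additivity of the $x_\gamma$ and the Chevalley relations for pairs of roots in a common fan. If $W$ is finite, the roots in the plane of two non-proportional roots form a $W$-conjugate of some $\Phi_{ij}$ [Bo, VI.1.7]. So any two such roots lie in a common fan, and $S(C,A)=St(\Phi,A)$.

### 4.2 The explicit relations

We check that (R1) and (R2) are the defining relations of $\mathcal B(C,A)$. Since $n_i^2E_i=E_i$, relation (R1) is $(A1)$. For unjoined $i,j$, relation (R2) is $(A1{\times}A1)$.

Now suppose $c_{ji}=-1$ and $c_{ij}=-r$ with $r\in\{1,2,3\}$. Put
$$X=E_i,\qquad v_k=\frac{(\operatorname{ad}X)^k}{k!}E_j\quad(0\le k\le r),\qquad z=[v_0,v_3]\ \text{ if } r=3 .$$
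For $r\le2$ the $v_k$ commute. For $r=3$ the only nonzero brackets among them are $[v_0,v_3]=z$ and $[v_1,v_2]=-3z$. The second follows by applying $\operatorname{ad}X$ to $[v_0,v_2]=0$. The element $z$ commutes with $X$ and with all $v_k$. We have
$$\exp(a\operatorname{ad}X)\,v_k=\sum_{l\ge k}\binom lk a^{l-k}v_l .\tag{4.1}$$
The representation theory of $\mathfrak{sl}_2$ gives
$$n_iv_k=(-1)^{r-k}v_{r-k},\qquad n_iz=z,$$
$$n_jX=v_1,\quad n_jv_1=-X,\quad n_jv_2=v_2,\quad n_jv_3=-z,\quad n_jz=v_3 .$$
The two sides of (3.1) are therefore products of exponentials of multiples of the following vectors.

| $r$ | left side: $p_{k-1}E_{i_k}$ | right side: $q_{k-1}E_{j_k}$ |
|---|---|---|
| 1 | $X,\ -v_1,\ v_0$ | $v_0,\ v_1,\ X$ |
| 2 | $X,\ v_2,\ -v_1,\ v_0$ | $v_0,\ v_1,\ v_2,\ X$ |
| 3 | $X,\ -v_3,\ v_2,\ z,\ -v_1,\ v_0$ | $v_0,\ v_1,\ z,\ v_2,\ v_3,\ X$ |

Move $\exp(aX)$ from the left end to the right end, using (4.1).

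For $r=1$, the vector $cv_0-bv_1$ becomes $cv_0+(ac-b)v_1$. This gives $(A2')$.

For $r=2$, the vector $dv_0-cv_1+bv_2$ becomes $dv_0+(ad-c)v_1+(a^2d-2ac+b)v_2$. This gives $(B2')$.

For $r=3$, the other five factors on the left and on the right have logarithms
$$fv_0-ev_1+cv_2-bv_3+\bigl(d+\tfrac12(bf-3ce)\bigr)z,$$
$$fv_0+e'v_1+c'v_2+b'v_3+\bigl(d'+\tfrac12(b'f-3c'e')\bigr)z .$$
Formula (4.1) gives the stated values of $e',c',b'$. Comparing coefficients of $z$ gives
$$d'=d+\tfrac12(bf-3ce-b'f+3c'e')=d+bf-3ce+3ae^2-3a^2ef+a^3f^2 .$$
This gives $(G2')$.

The resulting identities have integer coefficients, so they hold over every ring. Theorem C(a) now proves **part 1** of Theorem A.

### 4.3 Unital rings

Let $A$ be unital, and put $w_i=x_{\alpha_i}(-1)x_{-\alpha_i}(1)x_{\alpha_i}(-1)$. The following lemma is classical (compare [St, Lemma 37]).

**Lemma 4.1.** *If $m_{ij}\ge3$, then $\sigma_i$ acts on $S_{ij}$ as conjugation by $w_i$.*

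*Proof.* The corresponding statement holds in the Chevalley group of $\Phi_{ij}$. The root groups strictly on one side of the line $\mathbb R\alpha_i$ generate a subgroup of $S_{ij}$ that is stable under both automorphisms. By unique factorization, this subgroup maps injectively to the Chevalley group. So the two automorphisms agree on $x_\gamma(a)$ for $\gamma\ne\pm\alpha_i$.

These elements generate $S_{ij}$. Indeed, each of $\pm\alpha_i$ has the form $k\alpha+\beta$ with $k\ge1$, for some base $\{\alpha,\beta\}$ with $\beta$ long. And $x_{k\alpha+\beta}(\pm a)$ is one of the factors in the formula for $[x_\alpha(1),x_\beta(a)]$. ∎

Hence the subgroup of $S_{ij}$ generated by $U_{\pm\alpha_i}$ and $U_{\pm\alpha_j}$ is $B_{ij}$-stable, so it is all of $S_{ij}$. For $m_{ij}=2$ this is trivially true. Theorem C(b) shows that $\phi$ is an isomorphism.

It also follows that the elements $x_{\pm\alpha_i}(a)$ generate $S(C,A)$. Indeed, the subgroup they generate contains the image of every $S_{ij}$, and so it is $B$-stable.

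We deduce a Curtis–Tits property, comparable to [Al, Corollary 1.3], that we shall use again in §5.

**Lemma 4.2.** *Let $A$ be unital and suppose the diagram has no isolated vertex. Let $\theta_{ij}:S_{ij}\to G$ be homomorphisms, one for each pair $\{i,j\}$, such that $\theta_{ij}(x_{\pm\alpha_i}(a))$ does not depend on $j$. Then a unique homomorphism $S(C,A)\to G$ induces all the $\theta_{ij}$. It extends to $S(C,A)\rtimes B$ by $\sigma_i\mapsto g_i:=\theta_{ij}(w_i)$.*

*Proof.* We have $\theta_{ij}(\sigma_i\cdot s)=g_i\theta_{ij}(s)g_i^{-1}$ for all $s\in S_{ij}$. For $m_{ij}\ge3$ this is Lemma 4.1. For $m_{ij}=2$ it is clear on $U_{\pm\alpha_j}$, and on $U_{\pm\alpha_i}$ it follows by using a neighbour of $i$.

By the last entries in the table of §4.2, the ribbon $q_{m-1}:j_m\to i$ sends $E_{j_m}$ to $E_i$; this is also clear for $m=2$. It therefore sends $F_{j_m}$ to $F_i$, and $w_{j_m}$ to $w_i$. Applying $\theta_{ij}$ gives the braid relation between $g_i$ and $g_j$.

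So $\theta_{ij}$ extends to $S_{ij}\rtimes B_{ij}$. Consequently the elements $\theta_{ij}(x_{\alpha_i}(a))g_i$ satisfy every defining relation of $\mathcal B(C,A)\cong S(C,A)\rtimes B$. This gives a homomorphism to $G$, which agrees with $\theta_{ij}$ on a generating set of $S_{ij}\rtimes B_{ij}$. Uniqueness holds because the $x_{\pm\alpha_i}(a)$ generate $S(C,A)$. ∎

Suppose that there is no isolated vertex. By [Al, Corollary 1.3], $\mathfrak{PSt}_C(A)$ is the direct limit of the groups attached to the subdiagrams of rank one and two. For an edge that group is $S_{ij}$. For an unjoined pair it is the product of the two rank one groups. The rank one relations already hold in the group of any adjacent edge. Hence $\mathfrak{PSt}_C(A)$ has the universal property of Lemma 4.2, and it equals $S(C,A)$.

Now take $G=S(C,A)$ in Lemma 4.2. We obtain a retraction $S(C,A)\rtimes B\to S(C,A)$ with $\sigma_i\mapsto w_i$. Together with the projection to $B$, it gives an isomorphism onto $S(C,A)\times B$.

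The retraction is the quotient by the relations $\sigma_i=w_i$. Since $\phi(y_i(-1)^3)=w_i\sigma_i^3$, these are the relations $y_i(-1)^3=y_i(0)^4$. This proves **part 2**.

### 4.4 Infinite Weyl groups and rings without unit

Suppose that $C$ is simply laced and $A=A^2$. For an edge $\{i,j\}$, the groups $U_{\pm(\alpha_i+\alpha_j)}$ are generated by the commutators $[x_{\pm\alpha_i}(a),x_{\pm\alpha_j}(b)]$. So Theorem C(b) applies, and $\phi$ is an isomorphism.

Now let $C$ be any 2-spherical matrix with $W$ infinite, and suppose $M=A/A^2\ne0$. For roots $\alpha,\gamma$, put $\chi(\alpha,\gamma)=1$ if $s_\alpha s_\gamma$ has infinite order, and $\chi(\alpha,\gamma)=0$ otherwise. This function is $W$-invariant and does not depend on the signs of the roots.

*The function $\chi$ is not identically zero.* Suppose it were. Then the reflections in any two non-proportional roots $\alpha,\gamma$ preserve a Euclidean form on their plane. Hence
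$$|\langle\gamma,\alpha^\vee\rangle|\le3\quad\text{and}\quad\langle\gamma,\alpha^\vee\rangle\langle\alpha,\gamma^\vee\rangle\le3 .$$
Since $\Phi$ is infinite, two non-proportional roots $\gamma,\gamma'$ have the same pairings with all simple coroots. Then $\langle\gamma,\gamma'^\vee\rangle=\langle\gamma',\gamma^\vee\rangle=2$, a contradiction. So we can fix $i_0$ and $\gamma_0$ with $\chi(\alpha_{i_0},\gamma_0)=1$.

We use a variant of the usual linking numbers of braids (compare [Di, §2]). On $\Lambda=\bigoplus_\gamma\mathbb Z[\zeta^{\pm1}]E_\gamma$, define linear automorphisms by
$$\sigma_i\cdot E_\gamma=\zeta^{\chi(\alpha_i,\gamma)}\,n_iE_\gamma .$$
Applied to $E_\gamma$, both sides of the braid relation for $\{i,j\}$ produce the exponent $\sum_{k}\chi(\beta_k,\gamma)$. So this is an action of $B$. Let $V=M\otimes_{\mathbb Z}\Lambda$.

All parameters on the right of a Chevalley commutator formula lie in $A^2$. Hence $x_\gamma(a)\mapsto\bar a\otimes E_\gamma$ defines a homomorphism $S_{ij}\to V$. It is $B_{ij}$-equivariant, because $\chi$ vanishes on $\Phi_{ij}\times\Phi_{ij}$. Therefore $y_i(a)\mapsto(\bar a\otimes E_i)\sigma_i$ defines a homomorphism $\mathcal B(C,A)\to V\rtimes B$.

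Write $\gamma_0=\bar b\alpha_k$, choose $a\notin A^2$, and put $g=b\,y_k(a)y_k(0)^{-1}b^{-1}$. Since $n_{i_0}^4=1$, the commutator $[\sigma_{i_0}^4,g]$ lies in $\ker\phi$. Its image in $V\rtimes B$ is
$$\pm\,\bar a\otimes\zeta^l(\zeta^4-1)E_{\gamma_0}\neq0$$
for some integer $l$. So $\phi$ is not injective. This proves **part 3** and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 Twisting by signs

Let $\mathcal T=\operatorname{Hom}(\mathbb Z\Phi,\mathbb F_2)$, written additively. An element $t\in\mathcal T$ acts on $\mathfrak g$ by $(-1)^{t(\gamma)}$ on $\mathfrak g_\gamma$, and hence acts on $St(\Phi,A)$. Define $h_i\in\mathcal T$ by $h_i(\alpha_k)=c_{ik}\bmod 2$. Then $n_i^2=h_i$ and
$$n_i\,t\,n_i^{-1}=s_it=t+t(\alpha_i)h_i .$$

Define $t_i\in\mathcal T$ by $t_i(\alpha_k)=1$ if $k=i$ or $k\to i$, and $t_i(\alpha_k)=0$ otherwise. Put $\tau_i=t_in_i$. Then $\tau_i^2=1$ and $\tau_iE_i=F_i$.

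The $\tau_i$ satisfy the braid relations up to signs:
$$\tau_i\tau_j\tau_i\cdots=\delta_{ij}\,\tau_j\tau_i\tau_j\cdots\qquad(m_{ij}\text{ factors on each side},\ \delta_{ij}\in\mathcal T).$$
We claim that
$$\delta_{ij}=\begin{cases}t_j(\alpha_i)h_i+t_i(\alpha_j)h_j=0&\text{if $i,j$ are unjoined},\\ t_i+t_j+h_i&\text{for a single edge } i\to j,\\ h_i&\text{for a double edge }i\to j.\end{cases}\tag{5.1}$$

To see this, write the two alternating products of length $k$ as $\lambda_k\,n_in_j\cdots$ and $\mu_k\,n_jn_i\cdots$. Then $\lambda_0=\mu_0=0$, and
$$\lambda_k=t_i+s_i\mu_{k-1},\qquad \mu_k=t_j+s_j\lambda_{k-1},\qquad \delta_{ij}=\lambda_m+\mu_m .$$
This gives the first case. For an edge $i\to j$ we find
$$\lambda_2=t_i+t_j+h_i,\quad \mu_2=t_i+t_j,\quad \lambda_3=t_j,\quad \mu_3=t_i+h_i+(1+c_{ij})h_j .$$
For a double edge, $c_{ij}=-2$ and $c_{ji}=-1$, so $\lambda_4=h_i+h_j$ and $\mu_4=h_j$. This proves (5.1).

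In each case $\delta_{ij}$ vanishes on $\alpha_i$ and $\alpha_j$. So $\tau_i$ and $\tau_j$ define a rank two system of root groups on $\Phi_{ij}$.

*Its relations (R1) and (R2) are those of Loday and Stein.* This is clear for $(A1)$ and $(A1{\times}A1)$. For an edge $i\to j$, in the notation of §4.2,
$$\tau_iv_k=v_{r-k},\qquad \tau_jX=v_1,\qquad\tau_jv_1=X,\qquad\tau_jv_2=-v_2 .$$

For $r=1$ the two lists of vectors are $(X,v_1,v_0)$ and $(v_0,v_1,X)$. Formula (4.1) sends $cv_0+bv_1$ to $cv_0+(b+ac)v_1$. This gives $(A2)$.

For $r=2$ the lists are $(X,v_2,v_1,-v_0)$ and $(v_0,v_1,-v_2,X)$. Formula (4.1) sends $-dv_0+cv_1+bv_2$ to
$$-dv_0+(c-ad)v_1+(-b-2ac+a^2d)(-v_2).$$
This gives $(B2)$.

### 5.2 The obstruction

Call a vertex $k$ *bad* if $\delta_{ij}(\alpha_k)\ne0$ for some edge $i\to j$. Necessarily $k\ne i,j$. The diagram is a tree, so $k$ is adjacent to at most one of $i$ and $j$. By (5.1):

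* For a single edge $i\to j$, we have $\delta_{ij}(\alpha_k)\ne0$ exactly when $k\to j$ is an edge or $i\to k$ is a single edge.
* For a double edge $i\to j$, we have $\delta_{ij}(\alpha_k)\ne0$ exactly when $k$ is a short neighbour of $i$.

So some long vertex is bad exactly in case (ii). Outside case (ii) there is no branch vertex, and the long vertices form a directed path. Then no vertex is bad in type $A_n$. In type $B_n$, the short vertex is bad exactly when a single edge points into its neighbour. In types $C_n$ ($n\ge3$) and $F_4$, the double edge makes a short vertex bad.

Thus case (i) has no bad vertex, and in case (iii) bad vertices exist and are all short.

Let $N$ be the normal closure of all $x_\gamma(2a)$ with $\gamma\in W\alpha_k$ and $k$ bad. This is the subgroup described in Theorem B. The only point to check is case (ii) for $B_n$. There $N$ also contains the short elements $x_\gamma(2a)$, because
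$$[x_\alpha(1),x_\beta(2a)]=x_{\alpha+\beta}(\pm2a)\,x_{2\alpha+\beta}(\pm2a)$$
for a base $\{\alpha,\beta\}$ of $B_2$ with $\beta$ long.

The subgroup $N$ is stable under the $\tau_i$. Moreover, every $\delta_{ij}$ acts trivially on $\bar S=St(\Phi,A)/N$. This is clear in cases (i) and (ii). In case (iii), signs act trivially on the short root groups of $\bar S$. Also $\delta_{ij}$ vanishes on every long root: it vanishes on the long simple roots, and the short simple roots occur in a long root with even coefficients.

Hence the involutions $\tau_i$ define an action of $W$ on $\bar S$.

### 5.3 The isomorphism

Write $L=L(\Phi,A)$. By §5.1, each defining relation of $L$ holds in some $S_{ij}\rtimes B_{ij}$, formed with the $\tau$-action. These groups map to $\bar S\rtimes B$. So $y_i(a)\mapsto x_{\alpha_i}(a)\sigma_i$ defines a surjection $L\to\bar S\rtimes B$.

Conversely, Theorem C(a) in rank two gives homomorphisms $\theta_{ij}:S_{ij}\to L$ with
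$$\theta_{ij}(x_{\alpha_i}(a))=y_i(a)y_i(0)^{-1},\qquad \theta_{ij}(\tau_is)=y_i(0)\,\theta_{ij}(s)\,y_i(0)^{-1}.$$
Since $x_{-\alpha_i}(a)=\tau_ix_{\alpha_i}(a)$, they satisfy the hypothesis of Lemma 4.2. They therefore define a homomorphism $\theta:St(\Phi,A)\to L$. Checking on the generators $x_{\pm\alpha_k}(a)$ gives
$$\theta(\tau_is)=y_i(0)\,\theta(s)\,y_i(0)^{-1}\qquad\text{for all } s\in St(\Phi,A).\tag{5.2}$$

The $y_i(0)$ satisfy the braid relations, so (5.2) implies $\theta\circ\delta_{ij}=\theta$. For bad $k$ this gives $\theta(x_{\alpha_k}(-a))=\theta(x_{\alpha_k}(a))$, that is, $\theta(x_{\alpha_k}(2a))=1$. By (5.2), $\theta$ kills $N$.

Thus $\theta$ and $\sigma_i\mapsto y_i(0)$ define a homomorphism $\bar S\rtimes B\to L$. It sends $x_{\alpha_i}(a)\sigma_i$ to $y_i(a)$, so it inverts the surjection above. This proves Theorem B. ∎

### 5.4 Two complements

The collapse in case (ii) can also be seen directly. Suppose $1\to2\leftarrow3$, and put $g=y_1(0)y_2(0)y_3(0)$. For either orientation of a single edge, $(A2)$ gives
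$$y_i(0)y_j(0)y_i(a)=y_j(a)y_i(0)y_j(0).$$
So conjugation by $g$ sends $y_1(a)$ to $y_2(a)$ and $y_2(a)$ to $y_3(a)$. Hence $(A2)$ holds for $2\to3$ as well as for $3\to2$. Applying both in succession gives $y_3(b)=y_3(b+2ac)$.

Finally, here is the repair in type $D_n$.

**Proposition 5.1.** *Orient $D_n$ as in [LS], with $2\to3$ and $2'\to3\to4\to\dots\to n$. Replace the commutation relation for the single pair $\{2,2'\}$ by*
$$y_2(a)\,y_{2'}(b)=y_{2'}(-b)\,y_2(-a).$$
*Then, for every ring $A$, the resulting group is $St(D_n,A)\rtimes B$, with $B$ acting through $W$.*

*Proof.* Change the two values $t_2(\alpha_{2'})$ and $t_{2'}(\alpha_2)$ from $0$ to $1$. By §5.2, the only nonzero values of the $\delta_{ij}$ were $\delta_{23}(\alpha_{2'})$ and $\delta_{2'3}(\alpha_2)$. By (5.1), exactly these values change among those belonging to edges. For the unjoined pair we get $\delta_{22'}=h_2+h_{2'}=0$.

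So the involutions $\tau_i$ satisfy all the braid relations and define a system of root groups. Its relations are the stated ones, since $\tau_2E_{2'}=-E_{2'}$ and $\tau_{2'}E_2=-E_2$. Theorem C(a) finishes the proof. ∎

In the same way, Theorem C(a) shows that case (i) of Theorem B holds for rings without unit.
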